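\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\hd}{\dim_{\textup{H}}}
\newcommand{\lbd}{\underline{\dim}_{\textup{B}}}
\newcommand{\uid}{\overline{\dim}_{\,\theta}}
\newcommand{\lid}{\underline{\dim}_{\,\theta}}
\newcommand{\uD}{\overline{D}_\theta}
\newcommand{\lD}{\underline{D}_\theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Dimensions of perturbed fractional Brownian images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burrell proved that the intermediate dimensions of the image of a fixed compact set under index-$\alpha$ fractional Brownian motion $B_\alpha:\R^n\to\R^m$ are almost surely given by dimension profiles. We determine how far this survives when the map, or the set, is altered after the path has been seen. Suppose $n>m\alpha$. For a fixed set, the formula holds simultaneously for all maps $B_\alpha\circ g+h$, where $g$ is a $C^{n/(m\alpha)}$ diffeomorphism and $h$ is a $C^{n/m}$ drift. Both exponents are optimal, and below them we find the exact worst-case loss of lower dimension. If the set may also depend on the path, the formula is replaced by a defect relation: the losses of upper $\theta$-intermediate dimension, summed over any family of such maps with pointwise distinct $g$, total at most $(1+\log(1/\theta))(n/\alpha-m)$. This constant is optimal for all values of the parameters. Finally, we characterise the sets of translations along which the upper and lower formulae can fail.
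\end{abstract}

\maketitle

\section{Introduction}

The intermediate dimensions of Falconer, Fraser and Kempton \cite{FFK} run from Hausdorff dimension at $\theta=0$ to box dimension at $\theta=1$. Building on the capacity methods of \cite{BFF}, Burrell \cite[Theorem 3.4]{Bur} computed them for images under index-$\alpha$ fractional Brownian motion $B_\alpha:\R^n\to\R^m$. For each compact $E\subset\R^n$ and $\theta\in(0,1]$, almost surely
\begin{equation}\label{burrell}
\lid B_\alpha(E)=\frac1\alpha\lid^{m\alpha}E,\qquad \uid B_\alpha(E)=\frac1\alpha\uid^{m\alpha}E,
\end{equation}
where the right-hand sides involve the dimension profiles recalled in Section \ref{setting}. Feng \cite{Feng} extended this to a wider class of covering restrictions. In both results the null set depends on $E$, and uniform versions were proposed in \cite{Bur} as a topic for further study.

For Hausdorff dimension, uniform results have a long history. When $n\le m\alpha$ one null set serves for all $E$, by theorems of Kaufman \cite{K69} and of Monrad and Pitt \cite{MP}. When $n>m\alpha$ the level sets of $B_\alpha$ rule this out. Balka and Peres \cite{BP} recover uniformity over the subsets of a sufficiently thin set. Closest to the present paper is Kaufman's theorem \cite{K89} that, almost surely, linear Brownian motion gives the expected dimension to Lebesgue almost every translate of every closed set; see \cite{WX,Bal} for Gaussian fields. In another direction, \cite{CPS,PS} compute dimensions after the addition of a drift that is fixed in advance.

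We strengthen \eqref{burrell} in two stages. First we keep $E$ fixed and replace $B_\alpha$ by $B_\alpha\circ g+h$, where the change of variable $g$ and the drift $h$ may be chosen with full knowledge of the path. We find exactly how smooth they must be for \eqref{burrell} to persist. Then we let $E$ depend on the path too. The formula may now fail, but one set cannot be badly compressed by many perturbations at once, and we find the optimal bound for the total loss. The statement resembles the defect relation for moving targets in Nevanlinna theory.

Since $g$ and $h$ range over infinite-dimensional spaces, we do not average energies over the parameters as in \cite{Bur,K89}. Instead we describe the maps only near the set in question, and compare the length of that description with the number of essentially independent Gaussian constraints that compression would impose. This yields differential inequalities for covering numbers. Several ingredients are borrowed. High moments followed by a union bound are used in \cite{K69,MP}, and are combined with the entropy of a class of curves by Bass and Burdzy \cite{BB}. Passing to a uniform subset and encoding it by a Lipschitz function is a standard device, see for example \cite{KS}.

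\section{Setting and Preliminaries}\label{setting}

Fix $m,n\in\N$ and $0<\alpha<1$, and put
\[
Q=n/\alpha .
\]
We write $|U|$ for the diameter of a set, $\Leb$ for Lebesgue measure, $x^+=\max\{x,0\}$ and $\log$ for the natural logarithm. Compact sets are non-empty. Constants $C$ may change from line to line, but never depend on the scale.

For bounded $F$, $\theta\in(0,1]$ and $0<r<1$, let $S^s_{r,\theta}(F)$ be the infimum of $\sum|U_i|^s$ over covers of $F$ with $r\le|U_i|\le r^\theta$. Then
\[
\lid F=\inf\{s>0:\liminf_{r\to0}S^s_{r,\theta}(F)=0\},\qquad
\uid F=\inf\{s>0:\lim_{r\to0}S^s_{r,\theta}(F)=0\}.
\]
Enlarging small covering sets shows that
\begin{equation}\label{enlarge}
S^s_{r',\theta}(F)\le (r'/r)^sS^s_{r,\theta}(F)\qquad(r\le r'),
\end{equation}
so it is enough to consider $r=2^{-L}$ with $L\in\N$. At $\theta=0$ both dimensions are defined to be $\hd F$. They are non-decreasing in $\theta$ and continuous on $(0,1]$, see \cite{FFK}.

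For $0\le s\le t$ and compact $E\subset\R^n$, set
\[
\phi^{s,t}_{r,\theta}(x)=\min\Big\{1,\frac{r^s}{|x|^s},\frac{r^{\theta(t-s)+s}}{|x|^t}\Big\},\qquad
\frac1{C^{s,t}_{r,\theta}(E)}=\inf_\mu\iint\phi^{s,t}_{r,\theta}(x-y)\,d\mu(x)d\mu(y),
\]
the infimum being over probability measures on $E$. By \cite[Lemma 2.1]{Bur} there is a minimiser $\mu$, and its potential equals $1/C^{s,t}_{r,\theta}(E)$ at $\mu$-almost every point. The lower and upper limits as $r\to0$ of $\log C^{s,t}_{r,\theta}(E)/(-\log r)-s$ are strictly decreasing in $s\in[0,t]$, and each has a zero \cite[Lemma 2.2 and its proof]{Bur}. These zeros are the profiles $\lid^tE$ and $\uid^tE$. By monotonicity of the kernels they are non-decreasing in $t$ and $\theta$. We abbreviate
\[
\lD(E)=\frac1\alpha\lid^{m\alpha}E,\qquad \uD(E)=\frac1\alpha\uid^{m\alpha}E,
\]
and give both the value $\min\{m,\frac1\alpha\hd E\}$ at $\theta=0$.

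For $t\ge0$, a \emph{cube of level $t$} is a half-open dyadic cube of side $2^{-\lceil t/\alpha\rceil}$ in the domain $\R^n$, or of side $2^{-\lceil t\rceil}$ in the range $\R^m$. The number of level-$t$ cubes meeting a set is denoted by $N_t$ in the domain and by $M_t$ in the range. For $0<s\le m$ and $\theta\in(0,1]$ define the $m$-Lipschitz function
\[
\gamma(a)=\gamma_{s,\theta}(a)=\min\{sa,\ s\theta+m(a-\theta)\},
\]
which equals $sa$ for $a\ge\theta$. A sequence of probability measures $\mu_L$, indexed by an infinite subset of $\N$, is \emph{$(s,\theta)$-spread} if $\mu_L(J)\le2^{-L\gamma(a)+o(L)}$, uniformly over $a\in[0,1]$ and cubes $J$ of level $aL$.

\begin{lemma}\label{frostman}
Let $E$ be compact, $0<s\le m$ and $\theta\in(0,1]$. If $s<\uD(E)$ then $E$ carries an $(s,\theta)$-spread sequence, and if $E$ carries one then $s\le\uD(E)$. The same holds for $\lD(E)$ and sequences indexed by all of $\N$.
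\end{lemma}

\begin{proof}
Changing $r$ by a bounded factor changes the kernel by a bounded factor, so we may take $r=2^{-L/\alpha}$. Write $\phi=\phi^{s\alpha,m\alpha}_{r,\theta}$. If $|x|=2^{-aL/\alpha}$ with $0\le a\le1$, then $\phi(x)=2^{-sL+L\gamma(a)}$.

If $s<\uD(E)$, the capacity is at least $2^{sL}$ for infinitely many $L$; if $s<\lD(E)$, this holds for all large $L$. Let $\mu_L$ be the minimiser. A level-$aL$ cube $J$ of positive mass contains a point where the potential is at most $2^{-sL}$. Hence $2^{-sL+L\gamma(a)}\mu_L(J)\le C2^{-sL}$, as required.

Conversely, let $(\mu_L)$ be spread, and split the potential at any point along the spheres of radii $2^{-t/\alpha}$, $t=0,\dots,L$. Each part is at most $2^{-sL+o(L)}$; for the unbounded part use $\gamma(0)\le0$. So the capacity is at least $2^{sL-o(L)}$.
\end{proof}

The process $B_\alpha$ is continuous and vanishes at $0$. Its coordinates are independent centred Gaussian fields whose increments have variance $|x-y|^{2\alpha}$. By Pitt's theorem \cite[Lemma 7.1]{Pitt}, the conditional variance of a coordinate of $B_\alpha(y)$ given $B_\alpha(y_1),\dots,B_\alpha(y_N)$ is at least $c\operatorname{dist}(y,\{0,y_1,\dots,y_N\})^{2\alpha}$, where $c=c(n,\alpha)>0$. For Borel $F\subset\R^m$ let
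\[
d_t(F)=\sup\{\Leb(F\cap J)/\Leb(J):J\text{ a cube of level }t\}.
\]
If the distance above is at least $\eta2^{-t/\alpha}$, the conditional Gaussian density $p$ of $B_\alpha(y)+v$ satisfies $\sum_J\Leb(J)\sup_Jp\le C_\eta$, summed over level-$t$ cubes. Therefore
\begin{equation}\label{lnd}
\mathbb P\big(B_\alpha(y)+v\in F\mid B_\alpha(y_1),\dots,B_\alpha(y_N)\big)\le C_\eta\, d_t(F)\qquad(v\in\R^m).
\end{equation}

For $\sigma>0$, a map is of class $C^\sigma$ if its derivatives of order $l=\lceil\sigma\rceil-1$ exist and are locally $(\sigma-l)$-H\"older. For integer $\sigma$ this contains the usual class; for instance, $C^1$ means locally Lipschitz. For $\beta>1$, a \emph{$\beta$-perturbation} is a map
\[
X=B_\alpha\circ g+h,
\]
where $g$ is a diffeomorphism of $\R^n$ of class $C^\beta$ and $h:\R^n\to\R^m$ is of class $C^{\alpha\beta}$. \emph{Both $g$ and $h$ may depend arbitrarily on the path.} A family of perturbations is \emph{bounded} if, on each ball, the corresponding norms of $g$ and $h$ and the bi-Lipschitz constants of $g$ are uniformly bounded. A family $X_i=B_\alpha\circ g_i+h_i$ is \emph{disjoint over $E$} if $g_i(x)\ne g_j(x)$ whenever $x\in E$ and $i\ne j$. The translates $B_\alpha(\cdot+z)$, $z\in\R^n$, are disjoint over every set.

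Almost surely, $B_\alpha$ has modulus of continuity $O(\delta^\alpha\sqrt{\log(1/\delta)})$ on every ball \cite[Chapter 18]{Kah}, and we always work on this event. Then, uniformly for $U$ in a fixed ball and $X$ in a bounded family,
\begin{equation}\label{modulus}
|U|=O(2^{-t/\alpha})\quad\Longrightarrow\quad|X(U)|=O(\sqrt{1+t}\;2^{-t}).
\end{equation}
By \cite[Theorem 3.1]{Bur}, an $\alpha'$-H\"older image of $E$ in $\R^m$ has lower intermediate dimension at most $\frac1{\alpha'}\lid^{m\alpha'}E$, and likewise for upper dimensions. Letting $\alpha'\uparrow\alpha$ gives
\begin{equation}\label{upper}
\lid X(E)\le\lD(E),\qquad\uid X(E)\le\uD(E)
\end{equation}
for all perturbations $X$, compact $E$ and $\theta\in(0,1]$. For $\theta=0$ this is the usual H\"older bound.

\section{Statement and Discussion of Results}

We begin with a fixed set. Taking $g$ to be the identity and $h=0$ in the following theorem recovers \eqref{burrell}.

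\begin{theorem}\label{fixed}
Let $E\subset\R^n$ be compact, $\beta>1$ and $\rho=\min\{1,m\alpha\beta/n\}$. Almost surely, for every $\beta$-perturbation $X$ and every $\theta\in[0,1]$,
\[
\rho\,\lD(E)\le\lid X(E)\le\lD(E)\quad\text{and}\quad\rho\,\uD(E)\le\uid X(E)\le\uD(E).
\]
In particular, if $\beta\ge n/(m\alpha)$, then \eqref{burrell} holds with $X$ in place of $B_\alpha$, simultaneously for all $\beta$-perturbations $X$ and all $\theta\in(0,1]$.
\end{theorem}

Nothing of this kind is possible for $\beta<1$, since $h=-B_\alpha$ would then be allowed. The next result shows that the threshold $n/(m\alpha)$ is optimal for both dimensions, and that the factor $\rho$ is optimal for lower dimensions.

\begin{theorem}\label{rough}
Let $1<\beta<n/(m\alpha)$ and $\rho=m\alpha\beta/n$.
\begin{enumerate}[(i)]
\item For each $0<s\le m$ there is a non-random compact set $E$ such that, almost surely, some $\beta$-perturbation $X$ satisfies $\lD(E)=s$ and $\lid X(E)=\rho s$ for all $\theta\in[0,1]$.
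\item There is a non-random compact set $E$ such that, almost surely, some infinite family of $\beta$-perturbations $X_i$, disjoint over $E$, satisfies $\sup_i\uid X_i(E)<\uD(E)$ for all $\theta\in(0,1]$.
\end{enumerate}
In each part we may require either that $h=0$, or that $g$ is a translation.
\end{theorem}

We now allow the set to depend on the path. By \eqref{upper}, the \emph{defect} $\uD(E)-\uid X(E)$ is non-negative. Define
\[
G(s)=\sum_{j\ge1}\min\{s,(Q-jm)^+\}\qquad(0\le s\le m).
\]
This function is continuous and non-decreasing, and $G(m)=(Q-m)^+$.

\begin{theorem}\label{defect}
Let $\beta>1$ and $\beta\ge n/(m\alpha)$. Almost surely, for every compact $E\subset\R^n$, every $\theta\in(0,1]$ and every family $(X_i)$ of $\beta$-perturbations that is disjoint over $E$,
\[
\sum_i\big(\uD(E)-\uid X_i(E)\big)\le\Big(1+\log\frac1\theta\Big)G\big(\uD(E)\big)\le\Big(1+\log\frac1\theta\Big)\Big(\frac n\alpha-m\Big)^+.
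\]
\end{theorem}

The family may be uncountable. For $1<\beta<n/(m\alpha)$ the sum can be infinite, by Theorem \ref{rough}(ii). The constant cannot be improved, even for translations.

\begin{theorem}\label{sharp}
Let $n>m\alpha$. Almost surely, for every $\theta\in(0,1]$,
\[
\sup_{E\textup{ compact}}\ \sum_{z\in\R^n}\big(\uD(E)-\uid B_\alpha(E+z)\big)=\Big(1+\log\frac1\theta\Big)\Big(\frac n\alpha-m\Big).
\]
Moreover, when $\theta=1$, for every $D\in(0,m]$ there is a compact $E$ with $\overline D_1(E)=D$ for which the sum equals $G(D)$.
\end{theorem}

Theorems \ref{fixed} and \ref{defect} both rest on the next lemma, which converts efficient covers into inequalities between Lipschitz functions. We call $c>0$ a \emph{record point} of a non-decreasing function $e$ if $e(a)<e(c)$ for all $a<c$.

\begin{lemma}\label{key}
Fix $\beta>1$. Almost surely the following holds for all $\theta\in(0,1]$, $0<s\le m$, $k\in\N$ and $u_1,\dots,u_k>0$. Let $(\mu_L)$ be $(s,\theta)$-spread, and let $W_L$ be Borel subsets of a fixed ball with $\mu_L(W_L)\ge2^{-o(L)}$. Let $X_i^L=B_\alpha\circ g_i^L+h_i^L$, $1\le i\le k$, belong to a bounded family of $\beta$-perturbations, with
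\[
\inf_{W_L}|g_i^L-g_j^L|\ge2^{-o(L)}\quad(i\ne j),\qquad S^{u_i}_{2^{-L},\theta}\big(X_i^L(W_L)\big)\le1 .
\]
Then there are $a_i\in[\theta,1]$ and non-decreasing functions $e,f_1,\dots,f_k$ on $[0,1]$, vanishing at $0$, such that:
\begin{enumerate}[(i)]
\item $e$ is $Q$-Lipschitz, $f_i$ is $m$-Lipschitz, $\gamma_{s,\theta}\le e$, $f_i\le e$ and $f_i(a_i)\le u_ia_i$;
\item if $c$ is a record point of $e$, $c<b\le1$, $b<\beta c$, and $f_i(b)<e(c)$ for all $i$ in a non-empty set $I$, then
\[
e(b)-e(c)+\sum_{i\in I}\Delta_i(c,b)\le Q(b-c),
\]
where $\Delta_i(c,b)=m(b-c)-f_i(b)+f_i(c)$.
\end{enumerate}
If $(\mu_L)$ is a subsequence of a prescribed non-random sequence, on which the null set may depend, then also
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $f_i'(b)=m$ at each $b\in(0,1)$ with $\max\{f_i(b),e(b/\beta)\}<e(b)$.
\end{enumerate}
\end{lemma}

\subsection{Observations and Applications}

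For linear Brownian motion, Theorems \ref{fixed} and \ref{rough} with $\beta=2\sigma$ and $\theta=0$ give the following.

\begin{cor}
Let $n=m=1$, $1/2<\sigma\le1$ and let $E\subset\R$ be compact. Almost surely,
\[
\hd(B_{1/2}+h)(E)\ge\sigma\min\{1,2\hd E\}
\]
for every $\sigma$-H\"older function $h$. The factor $\sigma$ is best possible.
\end{cor}

When $n\le m\alpha$ the bound in Theorem \ref{defect} vanishes, and we obtain a fully uniform statement.

\begin{cor}
Let $n\le m\alpha$ and $\beta>1$. Almost surely, $\uid X(E)=\uD(E)$ for all compact $E$, all $\theta\in(0,1]$ and all $\beta$-perturbations $X$.
\end{cor}

Our last application concerns the setting of \cite{K89}. Let $\overline Z(E)$ be the set of $z\in\R^n$ such that $\uid B_\alpha(E+z)\ne\uD(E)$ for some $\theta\in(0,1]$, and define $\underline Z(E)$ in the same way using lower dimensions. A \emph{Hyllengren set} is a subset of a countable union of sets of the form
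\begin{equation}\label{hyl}
\{z\in\R^n:|z-w_j|\le\exp(-\lambda^j)\text{ for infinitely many }j\},
\end{equation}
where $w_j\in\R^n$ and $\lambda>1$. Sets of this type occur in Hyllengren's work on Valiron deficient values \cite{Hyl}. They have Hausdorff dimension zero, but may be residual.

\begin{theorem}\label{excep}
Let $n>m\alpha$. Almost surely, for every $Z\subset\R^n$:
\begin{enumerate}[(i)]
\item $Z\subset\overline Z(E)$ for some compact $E$ if and only if $Z$ is countable;
\item $Z\subset\underline Z(E)$ for some compact $E$ if and only if $Z$ is a Hyllengren set.
\end{enumerate}
\end{theorem}

Some finer points are not settled here.

\begin{question}
What is the worst-case loss of upper dimension in Theorem \ref{fixed} when $\rho<1$, and what happens at $\beta=1$? For $\theta<1$, what is the best bound in Theorem \ref{defect} when the value of $\uD(E)$ is prescribed?
\end{question}

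\section{Proof of Lemma \ref{key}}

\subsection{A union bound}
Fix $k$ and $\beta$. For $L,H\in\N$, an \emph{$(L,H)$-configuration} consists of:
\begin{itemize}
\item an integer $t\in[0,L]$;
\item sets $A\subset[-L,L]^n$ and $F_1,\dots,F_k\subset[-L,L]^m$, each a union of at most $H$ cubes of one level not exceeding $L$;
\item maps $\tilde g_i:A\to\R^n$ and $\tilde h_i:A\to\R^m$, $1\le i\le k$, which on each cube of $A$ are polynomials of degree at most $\beta$, centred at its corner, with coefficients in $2^{-\lceil L/\alpha\rceil}\Z\cap[-L,L]$.
\end{itemize}
There are at most $2^{CHL}$ of these. We write $\tilde X_i=B_\alpha\circ\tilde g_i+\tilde h_i$.

\begin{lemma}\label{mixing}
Let $\nu_L$ be non-random locally finite Borel measures on $\R^n$. Almost surely, the following holds for all large $L$, all $H$ and all $(L,H)$-configurations. Suppose that $V\subset A$ is Borel and that, for all $i$ and all $j\ne i$,
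\begin{enumerate}[(a)]
\item $\tilde X_i(V)\subset F_i$, and $|\tilde g_i-\tilde g_j|\ge2^{-t/\alpha}$ on $V$;
\item $\nu_L\{x\in V:|\tilde g_i(x)-y|<2^{-t/\alpha}\}\le\nu_L(V)/(HL^3)$ for all $y\in\R^n$.
\end{enumerate}
Then $\nu_L(V)\le C\nu_L(A)\prod_id_t(F_i)$.
\end{lemma}

\begin{proof}
Fix a configuration and put $p=HL^2$. Call $(x_1,\dots,x_p)\in A^p$ separated if the $kp$ points $\tilde g_i(x_l)$ and the origin are pairwise at least $2^{-t/\alpha}$ apart. Let $Y$ be the $\nu_L^p$-measure of the separated tuples with $\tilde X_i(x_l)\in F_i$ for all $i,l$. Applying \eqref{lnd} $kp$ times gives $\mathbb EY\le\kappa^p$, where $\kappa=C\nu_L(A)\prod_id_t(F_i)$. So $Y>(2\kappa)^p$ has probability at most $2^{-HL^2}$. By the Borel--Cantelli lemma, almost surely $Y\le(2\kappa)^p$ for all large $L$, all $H$ and all configurations.

Now build a separated tuple in $V$ one point at a time. At each stage, the $k$ images of the new point must avoid at most $kp$ balls of radius $2^{-t/\alpha}$. By (b) this excludes measure at most $k^2p\,\nu_L(V)/(HL^3)\le\nu_L(V)/2$. Together with (a), this gives $Y\ge(\nu_L(V)/2)^p$, and so $\nu_L(V)\le4\kappa$.
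\end{proof}

We work on the event that Lemma \ref{mixing} holds for all $k$ with $\nu_L=\Leb$ and, for part (iii), with the prescribed sequence. We drop the index $L$ from $\mu$, $W$ and $X_i$.

\subsection{A uniform subset}
For each $i$, take an admissible cover of $X_i(W)$ by closed sets with $u_i$-sum at most $2$. For an integer $t\in[\theta L-1,L]$, only $O(2^{u_it})$ of these sets have diameter in $(2^{-t-1},2^{-t}]$. After shrinking $W$, at the cost of a factor $(L+2)^k$ in its mass, we may therefore assume that
\begin{equation}\label{onescale}
M_{t_i}(X_i(W))\le C2^{u_it_i}\quad\text{for some }t_i\in[\theta L-1,L].
\end{equation}

Each level $t$ gives $k+1$ partitions of $W$: one by level-$t$ cubes, and one by the preimages of level-$t$ cubes under each $X_i$. Consider the $q=O(\sqrt L)$ partitions for which $t\le2L$ is a multiple of $\lfloor\sqrt L\rfloor$. Each has at most $2^{CL}$ cells. Removing all cells of mass less than $2^{-CL}\mu(W)/(2q)$ removes at most half of the mass. Classify the remaining points by the dyadic sizes of the original masses of their $q$ cells. Some class $W_1$ has mass $\sigma\mu(W)$ with $\sigma\ge(CL)^{-q}=2^{-o(L)}$. The cells of the $j$th partition that meet $W_1$ have masses in some interval $[p_j,2p_j)$, so there are at most $\mu(W)/p_j$ of them.

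Starting from $W_1$, repeatedly delete any cell, of the $j$th partition say, that meets the current set in a non-empty set of mass less than $\sigma p_j/(2q)$. Each cell is deleted at most once, so at most half the mass of $W_1$ is lost. Let $W'$ be what remains. Then $\mu(W')\ge2^{-o(L)}$, and
\begin{equation}\label{uniform}
\text{in each partition, the non-empty cells of $W'$ have equal mass up to a factor $2^{o(L)}$.}
\end{equation}
This extends to all levels $t\le L$, because the partitions are nested and the number of cells changes by a factor $2^{O(\sqrt L)}$ between consecutive chosen levels.

By the Arzel\`a--Ascoli argument, along a subsequence $t_i/L\to a_i$ and
\[
\tfrac1L\log_2N_{aL}(W')\to e(a),\qquad\tfrac1L\log_2M_{aL}(X_i(W'))\to f_i(a)
\]
uniformly on $[0,1]$. The limits are non-decreasing, vanish at $0$ and have the stated Lipschitz constants. The spread condition gives $e\ge\gamma$, \eqref{modulus} gives $f_i\le e$, and \eqref{onescale} gives $f_i(a_i)\le u_ia_i$. This proves (i).

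\subsection{The inequalities}
Suppose that $I\ne\emptyset$ and
\begin{equation}\label{abc}
0<a<c<b\le1,\qquad b\le\beta a,\qquad\max\{e(a),f_i(b)\}<\pi<e(c)\quad(i\in I).
\end{equation}
Put $H=\lceil2^{\pi L}\rceil$ and $t=\lfloor cL\rfloor$. Let $A$ and $W^+$ be the unions of the cubes meeting $W'$ of levels $aL$ and $bL$ respectively. On each cube of $A$, let $\tilde g_i$ and $\tilde h_i$ be the Taylor polynomials of $g_i$ and $h_i$, with coefficients rounded to $2^{-\lceil L/\alpha\rceil}\Z$. As $\beta a\ge b$,
\[
|g_i-\tilde g_i|\le C2^{-bL/\alpha},\qquad|h_i-\tilde h_i|\le C2^{-bL}\qquad\text{on }A.
\]
Let $F_i$ be the union of the level-$bL$ cubes meeting $\tilde X_i(W^+)$. By \eqref{modulus}, $F_i$ lies within $L2^{-bL}$ of $X_i(W')$. So for large $L$ these data, for $i\in I$, form an $(L,H)$-configuration. By \eqref{uniform}, a level-$t$ cube contains at most $2^{L(f_i(b)-f_i(c))+o(L)}$ level-$bL$ cubes meeting $X_i(W')$. Hence
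\[
d_t(F_i)\le2^{-L\Delta_i(c,b)+o(L)}.
\]

We apply Lemma \ref{mixing} with $(\nu_L,V)$ equal to $(\Leb,W^+)$ or $(\mu,W')$. Condition (a) holds because $|\tilde g_i-\tilde g_j|\ge2^{-o(L)}-C2^{-bL/\alpha}$ on $W^+$. Since $g_i$ is bi-Lipschitz, the set in (b) meets $O(1)$ cubes of level $t$. By \eqref{uniform}, each carries a proportion at most $2^{-Le(c)+o(L)}$ of $\nu_L(V)$ in either case. As $\pi<e(c)$, condition (b) holds.

In the first case $\Leb(W^+)/\Leb(A)=2^{L(e(b)-e(a)-Q(b-a))+o(L)}$, and we obtain
\[
e(b)-e(a)+\sum_{i\in I}\Delta_i(c,b)\le Q(b-a).
\]
Under the hypotheses of (ii), this applies to every $a\in[b/\beta,c)$. Letting $a\uparrow c$ proves (ii).

In the second case $\mu(W')/\mu(A)\ge2^{-o(L)}$. With $I=\{i\}$ we obtain $\Delta_i(c,b)\le0$, so $f_i$ has slope $m$ on $[c,b]$. If $b_0$ is as in (iii), then by continuity \eqref{abc} holds with $a=b/\beta$ for some $c<b_0<b$ and some $\pi$. This proves (iii). $\square$

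\section{Proof of Theorem \ref{fixed}}

The upper bounds are \eqref{upper}. We claim that the conclusions (i) and (iii) of Lemma \ref{key}, with $k=1$, imply
\begin{equation}\label{urho}
u_1\ge\rho s.
\end{equation}
Write $f=f_1$ and $O=\{b\in(0,1]:\max\{f(b),e(b/\beta)\}<e(b)\}$. This set is relatively open, and $f$ has slope $m$ on its components.

We first show that $f(y)\ge\rho e(y)$ for $y\in[0,1]\setminus O$. Let $c$ be the last point of $[0,y]$ with $f(c)=e(c)$. Every $x\in(c,y]\setminus O$ satisfies $e(x/\beta)=e(x)$, so $e'=0$ almost everywhere on this set. If $(x,x')$ is a component of $O\cap(c,y)$, then $x'\in(c,y]\setminus O$, and so
\[
e(x')-e(x)\le e(x'/\beta)-e(x/\beta)\le\frac Q\beta(x'-x)\le\frac1\rho\big(f(x')-f(x)\big).
\]
Summing gives $f(y)-f(c)\ge\rho(e(y)-e(c))$, whence $f(y)\ge\rho e(y)$. Now let $y$ be the last point of $[0,a_1]$ outside $O$. Then
\[
u_1a_1\ge f(a_1)=f(y)+m(a_1-y)\ge\rho\big(\gamma(y)+m(a_1-y)\big)\ge\rho\gamma(a_1)=\rho sa_1,
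\]
which is \eqref{urho}.

For each rational $\theta\in(0,1]$ and rational $0<s<\uD(E)$, fix a spread sequence on $E$ by Lemma \ref{frostman}. If $X$ is a $\beta$-perturbation and $u>\uid X(E)$, then $S^u_{2^{-L},\theta}(X(E))\le1$ for all large $L$. Lemma \ref{key} with $W_L=E$ gives $u\ge\rho s$. For lower dimensions the covering bound holds only for infinitely many $L$, but the spread sequence is defined for all $L$, so the same argument applies. Only countably many null sets are involved, and none depends on $X$. An irrational $\theta$ is handled by taking rationals decreasing to it, since the dimensions are continuous and the profiles are monotone.

Finally, let $\theta=0$ and let $0<s<\min\{m,\frac1\alpha\hd E\}$ be rational. Frostman's lemma gives a probability measure $\mu$ on $E$ with $\mu(J)\le C2^{-st}$ for all level-$t$ cubes $J$. As a constant sequence it is $(s,1)$-spread. Let $u>\hd X(E)$ and $L_0\ge2$, and cover $X(E)$ by balls $U_l$ with $|U_l|\le2^{-L_0}$ and $\sum|U_l|^u\le2^{-u}$. At most $2^{uL}$ of them have diameter in $(2^{-L-1},2^{-L}]$. The set $W_L$ of points of $E$ mapped into these balls satisfies $S^u_{2^{-L},1}(X(W_L))\le1$, and $\mu(W_L)\ge L^{-2}$ for some $L\ge L_0$. As $L_0$ is arbitrary, Lemma \ref{key} applies and $u\ge\rho s$. $\square$

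\section{Proof of Theorem \ref{defect}}

\begin{lemma}\label{calculus}
If $\beta\ge Q/m$, the conclusions \textup{(i)} and \textup{(ii)} of Lemma \ref{key} imply
\[
\sum_{i=1}^k(s-u_i)\le\Big(1+\log\frac1\theta\Big)G(s).
\]
\end{lemma}

\begin{proof}
Let $K$ be the least positive integer with $Q-Km\le s$. Since $s\le m$,
\begin{equation}\label{GK}
G(s)=(K-1)s+(Q-Km)^+ .
\end{equation}
Let $\hat e(a)=\min_{0\le c\le a}\{e(c)+m(a-c)\}$. This is non-decreasing and is the largest $m$-Lipschitz minorant of $e$, so $\hat e\ge\gamma$ and $w_i:=\hat e-f_i\ge0$. Put $\Psi=\sum_i(w_i')^+$. We claim that
\begin{equation}\label{budget}
\int_0^b\Psi\le(K-1)\hat e(b)+(Q-Km)^+b\qquad(0\le b\le1).
\end{equation}
We compare $\Psi$ with $(K-1)\hat e'+(Q-Km)^+$ on two complementary sets.

\smallskip
\textbf{Case 1: the set where $\hat e=e$.} At almost every such $a$, all the functions are differentiable and $e'=\hat e'\le m$. Let $I=\{i:w_i'(a)>0\}$. If $\#I<K$, then $\Psi\le(K-1)\hat e'$. Otherwise $e'(a)>0$, so $a$ is a record point. Also $f_i(a)<e(a)$ for $i\in I$, since $w_i'$ vanishes at interior zeros of $w_i$. Applying (ii) to intervals $[a,a+\varepsilon]$ and letting $\varepsilon\to0$ gives $e'+\sum_I(m-f_i')\le Q$. Therefore
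\[
\Psi=\sum_{i\in I}(m-f_i')-\#I\,(m-\hat e')\le Q-\hat e'-K(m-\hat e')=(K-1)\hat e'+Q-Km.
\]

\smallskip
\textbf{Case 2: a component $(c,d)$ of $\{\hat e<e\}\cap(0,b)$.} Here $\hat e(c)=e(c)$, and $\hat e$ has slope $m$ on $[c,d]$. Fix $c<c'<d'<d$. The first time that $e$ takes any given positive value is a record point. Let $t_0$ be the first time it takes the value $e(c')$. As $e(c')>\hat e(c')\ge e(c)$, we have $c<t_0\le c'$. Let $\kappa>0$ be the minimum of $e-\hat e$ on $[t_0,d']$. Subdividing $[e(c'),e(d')]$ finely, we find $t_0<\dots<t_N=d'$ such that, for $j<N$, $t_j$ is a record point and $e(t_{j+1})-e(t_j)<\kappa$. Then
\[
f_i(t_{j+1})\le\hat e(t_{j+1})<e(t_j)\qquad(1\le i\le k).
\]
Subtracting $e(c)$ from the second inequality gives $m(t_{j+1}-c)<Q(t_j-c)$. Hence $Q>m$ and $t_{j+1}<(Q/m)t_j\le\beta t_j$. This is where the smoothness threshold enters. We may now apply (ii) to each $[t_j,t_{j+1}]$, with $I=\{1,\dots,k\}$. Summing and letting $c'\downarrow c$, $d'\uparrow d$ yields
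\[
\int_c^d\Psi=\sum_i\Delta_i(c,d)\le Q(d-c)-(e(d)-e(c))\le(Q-m)(d-c).
\]
Since $Q-m=(K-1)\hat e'+Q-Km$ on $(c,d)$, this completes the proof of \eqref{budget}.

\smallskip
For $b\in[\theta,1]$ put $\Sigma(b)=\sum_{a_i\le b}a_i(s-u_i)$. As $\hat e(b)\ge sb$, there is $b'\le b$ with $\hat e(b')=sb$. If $a_i\le b'$, then $a_i(s-u_i)\le w_i(a_i)$. If $b'<a_i\le b$, then $a_i(s-u_i)\le sb-f_i(b')=w_i(b')$. So, by \eqref{budget} and \eqref{GK},
\[
\Sigma(b)\le\int_0^{b'}\Psi\le bG(s).
\]
Finally, $1/a_i=1+\int_{a_i}^1b^{-2}\,db$, and therefore
\[
\sum_i(s-u_i)=\Sigma(1)+\int_\theta^1\frac{\Sigma(b)}{b^2}\,db\le\Big(1+\log\frac1\theta\Big)G(s).\qedhere
\]
\end{proof}

To prove the theorem, it suffices to treat a finite family $X_1,\dots,X_k$, and we may assume $\uD(E)>0$. By compactness, $|g_i-g_j|$ is bounded away from zero on $E$ for $i\ne j$. Let $0<s<\uD(E)$ and $u_i>\uid X_i(E)$. By Lemma \ref{frostman}, the hypotheses of Lemma \ref{key} hold with $W_L=E$. Apply Lemma \ref{calculus}, and let $s\uparrow\uD(E)$ and $u_i\downarrow\uid X_i(E)$. $\square$

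\section{Proof of Theorems \ref{rough} and \ref{sharp}}

Throughout this section $Q>m$.

\subsection{Two lemmas}

\begin{lemma}\label{moment}
Let $z_1,\dots,z_k\in\R^n$ be pairwise at least $\eta$ apart, where $0<\eta\le1$. Let $F_i\subset\R^m$ be Borel, let $J$ be a cube of integer level $t_0$, and put $U=\sum_{t=t_0}^\infty2^{-Qt}\prod_id_t(F_i)$. Then, for all $p\in\N$,
\[
\mathbb P\big(\Leb\{x\in J:B_\alpha(x+z_i)\in F_i\text{ for all }i\}>C_{k,\eta}\,pU\big)\le2^{-p}.
\]
\end{lemma}

\begin{proof}
For $x\ne0$ let $\psi(x)=\prod_id_t(F_i)$, where $t$ is the least integer with $t\ge t_0$ and $2^{-t/\alpha}\le|x|$. Then $\int_J\psi(x-y)\,dx\le CU$ for all $y$. Write the $p$th moment of the measure in question as an integral over $(x_1,\dots,x_p)\in J^p$. By \eqref{lnd}, given the values of $B_\alpha$ at the points $x_{l'}+z_j$ with $l'<l$, the conditions on $x_l$ hold with probability at most $C\sum_y\psi(x_l-y)$. Here $y$ runs over the at most $k^2p$ points $-z_i$ and $x_{l'}+z_j-z_i$. Integrating over $x_p,\dots,x_1$ in turn bounds the moment by $(Ck^2pU)^p$. Now use Markov's inequality.
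\end{proof}

For continuous $f:[0,\infty)\to[0,\infty)$ and $\theta\in(0,1]$, write
\[
[f]_\theta=\sup_{A>0}\ \min_{\theta A\le a\le A}\frac{f(a)}a .
\]

\begin{lemma}\label{assemble}
Let $L_j$ be strictly increasing integers, and let $P_j\subset[0,2^{-\sqrt{L_j}/\alpha}]^n$ be finite sets with $\#P_j\le2^{O(L_j)}$ and $\#(P_1\cup\dots\cup P_{j-1})\le L_j$. Let $E=\{0\}\cup\bigcup_jP_j$ and $\theta\in(0,1]$.
\begin{enumerate}[(i)]
\item If $X$ is a perturbation and $M_{aL_j}(X(P_j))\le2^{L_jf(a)+o(\sqrt{L_j})}$ uniformly for $a\le j$, then $\uid X(E)\le[f]_\theta$.
\item Let $e\ge0$ be $m$-Lipschitz with $e(0)=0$. If $P_j$ carries a probability measure giving mass at most $2^{-L_je(a)+o(L_j)}$ to cubes of level $aL_j$, uniformly for $a\le j$, then $\uD(E)\ge[e]_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\sqrt{L_j}\le T<\sqrt{L_{j+1}}$. By \eqref{modulus}, $M_T(X(E\setminus P_j))\le T^{O(1)}$. If $T>jL_j$, then $\#P_j\le2^{o(T)}$. Otherwise $M_t(X(P_j))\le2^{[f]_\theta t+o(T)}$ for some $t\in[\theta T,T]$. Hence $S^u_{2^{-T},\theta}(X(E))\to0$ for each $u>[f]_\theta$.

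(ii) Let $0<s<[e]_\theta$, so that $s<m$, and choose $A$ with $e(a)\ge sa$ on $[\theta A,A]$. The Lipschitz condition gives $e(aA)\ge A\gamma_{s,\theta}(a)$ for $a\in[0,1]$. So the measures, indexed by $\lfloor AL_j\rfloor$, are $(s,\theta)$-spread, and Lemma \ref{frostman} applies.
\end{proof}

\subsection{Proof of Theorem \ref{rough}}
Let $0\le a<1$ and let $L_j$ be integers with $L_1\ge2$ and $L_{j+1}\ge L_j^2$. Put
\[
\delta_j=2^{-\lceil L_j/\alpha\rceil},\qquad\Lambda_j=\delta_j\Z^n\cap[0,2^{-aL_j/\alpha}]^n .
\]
We claim that almost surely, for each $z\in\R^n$, there are $\beta$-perturbations of each of the two forms $X=B_\alpha(\cdot+z)+h$ and $X=B_\alpha\circ g$ with $|g(x)-x-z|\le1$, such that
\begin{equation}\label{squeeze}
M_{jL_j}(X(\Lambda_j))\le L_j^C\,2^{m(\beta-a)L_j}\quad\text{for all large }j.
\end{equation}

Write $T_j=jL_j$ and $t_j=\lceil\beta L_j+\log_2L_j\rceil$. Take a smooth function $\chi$ supported in $\{|x|\le1/3\}$ with $\chi(0)=1$. For vectors $v_x$ to be chosen, let
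\[
\varphi_j=\sum_{x\in\Lambda_j}v_x\,\chi\big((\cdot-x)/\delta_j\big).
\]
The $C^\sigma$ norm of $\varphi_j$ is $O(\delta_j^{-\sigma}\max|v_x|)$.

For the first form let $h=\sum_j\varphi_j$, where $v_x$ moves $B_\alpha(x+z)+\sum_{l<j}\varphi_l(x)$ to a nearest point of $2^{-t_j}\Z^m$. The $C^{\alpha\beta}$ norm of $\varphi_j$ is $O(1/L_j)$, so $h\in C^{\alpha\beta}$. The terms after the $j$th total $O(2^{-T_j})$, so $X(\Lambda_j)$ lies within that distance of the lattice. Its diameter is at most $L_j2^{-aL_j}$ by \eqref{modulus}, and \eqref{squeeze} follows.

For the second form, apply Lemma \ref{moment} with $k=1$, $z_1=0$, $p=T^2$ and $F_1$ a cube of level $T\ge t_0$. As $Q>m$, we have $U\le C\Leb(J)2^{-m(T-t_0)}$. There are $2^{O(T)}$ choices of $J\subset[-T,T]^n$ and $F_1\subset[-T,T]^m$. So almost surely, for each ball and all large integers $T$, every cube $J$ of integer level $t_0\le T$ in that ball satisfies
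\begin{equation}\label{bigimage}
M_T(B_\alpha(J))\ge T^{-3}2^{m(T-t_0)}.
\end{equation}
Let $g(x)=x+z+\sum_{j\ge j_0}\varphi_j(x)$, with $|v_x|\le\sqrt n\,2^{-t_j/\alpha}$ at stage $j$. The $C^\beta$ norm of $\varphi_j$ is $O(1/L_j)$. For large $j_0$ the sum and its partial sums have supremum and Lipschitz constant at most $1/2$, so $g$ is a $C^\beta$ diffeomorphism.

At stage $j$, let $J_x$ be the level-$t_j$ cube containing the current image of $x\in\Lambda_j$. All the sets $B_\alpha(J_x)$ lie in one set of diameter $L_j2^{-aL_j}$. By \eqref{bigimage}, each meets a proportion at least $\varepsilon=L_j^{-C}2^{-m(\beta-a)L_j}$ of the level-$T_j$ cubes meeting that set. A random sample of $\lceil L_j^2/\varepsilon\rceil$ of these cubes misses a given $B_\alpha(J_x)$ with probability at most $\exp(-L_j^2)$. As $\#\Lambda_j\le2^{O(L_j)}$, some sample meets them all. Choose $v_x$ to move the current image of $x$ to a point of $J_x$ that $B_\alpha$ maps into this sample. Later stages move points by $O(2^{-T_j/\alpha})$, so \eqref{squeeze} follows from \eqref{modulus}.

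\smallskip
To prove (i), take $a=0$ and $z=0$. Let $E$ be the set of points of $[0,1]^n$ whose coordinates all lie within $\delta_j^{Q/s}$ of $\delta_j\Z$, for every $j$. If $L_j$ grows fast enough, $E$ is the $n$-fold product of a set of Hausdorff dimension $s/Q$ \cite[Example 4.7]{Fal}, so $\hd E\ge\alpha s$. By Frostman's lemma and Lemma \ref{frostman}, $\lD(E)\ge s$ for all $\theta$. On the other hand, \eqref{squeeze} and \eqref{modulus} give $M_{QL_j/s}(X(E))\le L_j^C2^{m\beta L_j}$, so $\lbd X(E)\le\rho s$. By Theorem \ref{fixed},
\[
\rho s\le\rho\,\lD(E)\le\lid X(E)\le\rho s,
\]
and equality holds throughout.

To prove (ii), take $a>0$ so small that $m(\beta-a)<Q(1-a)$. Let $L_j$ grow so fast that Lemma \ref{assemble} applies to $P_j=\Lambda_j$. For $y>0$, the function $\xi_y(b)=\min\{m(b-a)^+,y\}$ satisfies
\[
[\xi_y]_\theta=\sup_{A>0}\min\Big\{m\Big(1-\frac a{\theta A}\Big)^+,\frac yA\Big\}=\frac y{y/m+a/\theta},
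\]
which is strictly increasing in $y$. The uniform measures on $\Lambda_j$ give $\uD(E)\ge[\xi_{Q(1-a)}]_\theta$. By \eqref{squeeze} and \eqref{modulus}, $\uid X(E)\le[\xi_{m(\beta-a)}]_\theta$. The perturbations obtained from $z\in3\Z^n$ are disjoint over $E$. $\square$

\subsection{Sets with prescribed covering numbers}

\begin{lemma}\label{realise}
Almost surely the following holds. Let $(z_i)$ be a finite or infinite sequence of distinct points. Let $e$ and $\ell_i$ be non-decreasing $m$-Lipschitz functions on $[0,\infty)$ vanishing at $0$, such that $e$ is bounded and $e'+\sum_i\ell_i'\le Q$ almost everywhere. Put
\[
f_i(b)=\min_{0\le a\le b}\{e(a)+m(b-a)-\ell_i(b)+\ell_i(a)\}.
\]
Then there is a compact $E$ with $\uD(E)=[e]_\theta$ and $\uid B_\alpha(E+z_i)\le[f_i]_\theta$ for all $i$ and all $\theta\in(0,1]$.
\end{lemma}

\begin{proof}
Fix $j\in\N$ and keep only the indices $i\le j$. Add $\lceil Q/m\rceil$ further points, and share the function $Qa-e(a)-\sum_i\ell_i(a)$ equally among them. We then have $k$ distinct points, and $\ell=\sum_i\ell_i$ satisfies $e(a)+\ell(a)=Qa$. Let $L$ be large and $T=jL$; constants may depend on $j$. Let $z_i'$ be the corner of the level-$T$ cube containing $z_i$.

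Let $\Gamma_i$ be the set of $l\in\{1,\dots,T\}$ with $\lfloor L\ell_i(l/L)/m\rfloor>\lfloor L\ell_i((l-1)/L)/m\rfloor$. Let $F_i$ be the $\Z^m$-periodic set of points whose coordinates all have $l$th binary digit $0$ for each $l\in\Gamma_i$. For $a\le b\le j$, a level-$aL$ cube contains at most
\begin{equation}\label{digits}
C2^{L(m(b-a)-\ell_i(b)+\ell_i(a))}
\end{equation}
level-$bL$ cubes meeting any given translate of $F_i$. Let $J_0$ be the cube of level $\sqrt L$ containing $0$. For $v=(v_i)$ with $v_i\in2^{-T}\Z^m\cap[0,1)^m$, put
\[
V_v=\{x\in J_0:B_\alpha(x+z_i')\in F_i+v_i\text{ for all }i\},\qquad\sigma=2^{-L\ell(j)}.
\]

Apply Lemma \ref{moment} with $p=T^2$. For given $k,R\in\N$ there are only $2^{O(T)}$ choices of $1/R$-separated corners $z_i'\in[-R,R]^n$, sets $\Gamma_i\subset\{1,\dots,T\}$, shifts $v$ and cubes $J\subset[0,1)^n$ of integer level $t\le T$. So, on a single event of probability one, the measure in that lemma is at most $T^3U$ for all these choices once $T$ is large. In our case \eqref{digits} gives $U\le CT\sigma2^{-Le(t/L)}$, and hence
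\begin{equation}\label{local}
\Leb(V_v\cap J)\le L^5\sigma2^{-Le(t/L)}.
\end{equation}

Now choose $v$ uniformly at random. The mean of $\Leb(V_v)$ is $\Leb(J_0)\prod_i2^{-m\#\Gamma_i}\ge\sigma\Leb(J_0)$, and its maximum is at most $L^5\sigma$. So $\Leb(V_v)\ge\sigma\Leb(J_0)/2$ with probability at least $\Leb(J_0)/(2L^5)$. A cube $J\subset J_0$ of level $t\in[\sqrt L,T]$ meets $V_v$ only if $v_i\in B_\alpha(J+z_i')-F_i$ for all $i$. By \eqref{modulus} and \eqref{digits}, this has probability at most $L^{km}2^{-L\ell(t/L)}$. So the mean of $N_t(V_v)$ is at most $C\Leb(J_0)L^{km}2^{Le(t/L)}$. By Markov's inequality, some $v$ satisfies both
\[
\Leb(V_v)\ge\sigma\Leb(J_0)/2\quad\text{and}\quad N_t(V_v)\le L^{km+7}2^{Le(t/L)}\quad(t=0,\dots,T),
\]
the second bound being trivial for $t<\sqrt L$.

Let $P_j$ contain one point of $V_v$ from each level-$T$ cube $J$ that meets it, with mass $\Leb(V_v\cap J)/\Leb(V_v)$. By \eqref{local}, a cube of level $aL\le T$ has mass at most $2^{-Le(a)+C\sqrt L}$. By \eqref{modulus} and \eqref{digits}, for $b\le j$,
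\[
N_{bL}(P_j)\le L^C2^{Le(b)},\qquad M_{bL}(B_\alpha(P_j+z_i))\le L^C2^{Lf_i(b)}.
\]
Taking $L=L_j$ large enough for each $j$ in turn, Lemma \ref{assemble} gives a compact $E$ with $\uD(E)\ge[e]_\theta$ and $\uid B_\alpha(E+z_i)\le[f_i]_\theta$. It also gives $\uid B_\alpha(E+z)\le[e]_\theta$ for every $z$. By Theorem \ref{defect} some $z$ has defect zero, so $\uD(E)=[e]_\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{sharpsec}
The upper bounds follow from Theorem \ref{defect}. Suppose that $0<D\le m$ and that $u_i\in[0,D]$ satisfy
\begin{equation}\label{feasible}
D+\sum_i(m-u_i)\le Q.
\end{equation}
For any distinct $z_i$, Lemma \ref{realise} with $e(a)=D\min\{a,1\}$ and $\ell_i(a)=(m-u_i)a$ gives a compact $E$ such that
\begin{equation}\label{linear}
\uD(E)=D,\qquad\uid B_\alpha(E+z_i)\le u_i\qquad(0<\theta\le1).
\end{equation}
Let $K$ be as in \eqref{GK} for $s=D$. Take $K-1$ of the $u_i$ equal to $0$ and, if $Q>Km$, one more equal to $D-(Q-Km)$. This list satisfies \eqref{feasible}: with equality if $Q>Km$, and by minimality of $K$ otherwise. It also satisfies $\sum_i(D-u_i)=G(D)$. We call it the \emph{extremal list}. It proves the assertions for $\theta=1$.

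Now let $\theta<1$, $0<D<m$ and $0<\eta<(1-\theta)/2$, and let $N$ be large. Put $a_0=\theta(1-D/m)$ and
\[
e(a)=\min\{m(a-a_0)^+,\,Da,\,D\}.
\]
Thus $e$ has slope $m$ on $[a_0,\theta]$ and equals $Da$ on $[\theta,1]$. The minimum of $e(a)/a$ over $[\theta A,A]$ is at most $\min\{(m-(m-D)/A)^+,D/A\}$, and equals $D$ when $A=1$. So $[e]_\theta=D$, and there is $\kappa>0$, independent of $N$, such that the minimum is at most $D-\kappa$ when $|A-1|\ge\eta$. We have $f_i\le e$, and the individual defects sought below are $O(1/N)$. Hence only windows with $|A-1|<\eta$ need be considered. We use two groups of points $z_i$.

The first group has $N$ points, with $\ell_i'=(Q-m)/N$ on $[a_0,\theta]$ and $\ell_i'=0$ elsewhere. With $\varepsilon=(Q-m)D/(mN)$, we have $f_i(b)\le mb-(m-D+\varepsilon)\theta$ for $b\ge\theta$. If $1-\eta<A\le1$, the window contains $\theta$, and $f_i(\theta)/\theta\le D-\varepsilon$. If $A\ge1$, the endpoints of the window give the bound
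\[
\min\Big\{m-\frac{m-D+\varepsilon}A,\ \frac DA\Big\}\le\frac{Dm}{m+\varepsilon}.
\]
So each of these points has defect at least $D\varepsilon/(m+\varepsilon)$.

For the second group, divide $[\theta+\eta,1-\eta]$ into $N$ equal intervals $[b_{l-1},b_l]$. For each interval and each entry $u$ of the extremal list, take a new point with $\ell_i'=m-u$ on that interval and $\ell_i'=0$ elsewhere. Then $f_i(b_l)\le Db_l-(D-u)(b_l-b_{l-1})$. Every window under consideration contains $b_l$, so this point has defect at least $(D-u)(b_l-b_{l-1})/b_l$.

By \eqref{feasible}, Lemma \ref{realise} applies to the two groups together. Letting $N\to\infty$, the supremum in the theorem is at least
\[
(Q-m)\frac{D^2}{m^2}+G(D)\log\frac{1-\eta}{\theta+\eta}.
\]
Let $\eta\downarrow0$ and $D\uparrow m$. $\square$

\section{Proof of Theorem \ref{excep}}

As in the proof of Theorem \ref{fixed}, a formula that holds at all rational $\theta$ holds on $(0,1]$. So $\overline Z(E)$ is countable, by Theorem \ref{defect}. Conversely, given a countable set $\{z_i\}$, use \eqref{linear} with $D=m$ and numbers $u_i\in[0,m)$ satisfying \eqref{feasible}. This proves (i).

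\subsection{Necessity in (ii)}
Fix $E$, $R\in\N$, and rationals $\theta\in(0,1]$ and $0<u'<u<s<\lD(E)$. It suffices to show that the set $Z'$ of $z\in[-R,R]^n$ with $\lid B_\alpha(E+z)<u'$ is a Hyllengren set. Let
\[
Z_L=\{z\in[-R,R]^n:S^u_{2^{-L},\theta}(B_\alpha(E+z))\le1\},
\]
and choose $k$ with $k(s-u)>(1+\log(1/\theta))G(s)$. There is $\eta>0$ such that, for all large $L$, $Z_L$ does not contain $k$ points pairwise at least $2^{-\eta L}$ apart. Otherwise, along some sequence of $L$ it would contain $k$ points pairwise $2^{-o(L)}$ apart, contradicting Lemmas \ref{frostman}, \ref{key} and \ref{calculus}. So for large $L$, $Z_L$ is covered by $k$ balls of radius $2^{-\eta L}$.

Let $L_j=\lfloor\lambda^j\rfloor$, where $\lambda>1$ and $u(\lambda-1)<\theta(u-u')$. If $z\in Z'$, then $S^{u'}_{r,\theta}(B_\alpha(E+z))\le1$, and hence $S^u_{r,\theta}(B_\alpha(E+z))\le r^{\theta(u-u')}$, for arbitrarily small $r$. Choosing $j$ with $L_j\le\log_2(1/r)<L_{j+1}$ and using \eqref{enlarge}, we find that $z\in Z_{L_j}$ for infinitely many $j$. For large $j$ we have $2^{-\eta L_j}\le\exp(-\lambda^{j/2})$, so $Z'$ is covered by $k$ sets of the form \eqref{hyl}.

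\subsection{Sufficiency in (ii)}
Let $Z$ be covered by sets \eqref{hyl}, indexed by $p\in\N$. After splitting them, we may assume that the centres in each family are bounded. Choose a power of two $q\ge2$ with $q(n-m\alpha)\ge n+1$ and $s:=Q/q\le m$. We construct $E$ from nested closed dyadic cubes, where \emph{generation} $N$ means side $2^{-N}$. Each step begins and ends with $2^{nN/q}$ cubes of the current generation $N$, all of equal mass.

An \emph{idle step} keeps all children, and then one descendant of each child $q-1$ generations later. A \emph{$(w,l)$-step}, for $w\in\R^n$ and $1\le l\le N$, has three parts:
\begin{enumerate}[(1)]
\item keep all descendants of generation $N+l$;
\item in each of these, keep $2^{nl}$ descendants of generation $N'=N+(q+1)l$ whose corners $x$ have $B_\alpha(x+w)$ in a common cube of level $\alpha N'$;
\item in each of these, keep one descendant of generation $N+2ql$.
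\end{enumerate}
In (2) there are $2^{nql}$ descendants and, by \eqref{modulus}, at most $CN^m2^{m\alpha ql}$ possible image cubes. So the step is possible if $2^l\ge CN^m$, where $C$ is uniform for bounded $w$.

Dividing mass equally, a retained cube of generation $N+i$ has mass at most $2^{-n(N+i)/q}$. This is clear in an idle step. In a $(w,l)$-step, the mass divided by $2^{-nN/q}$ is at most
\[
2^{-n\min\{i,l\}}\quad(0\le i\le ql),\qquad2^{-nl-n\min\{i-ql,\,l\}}\quad(ql\le i\le2ql),
\]
and each bound is at most $2^{-ni/q}$. So, whatever steps are used, the limit set $E$ carries a measure giving mass $O(2^{-st})$ to level-$t$ cubes. By Lemma \ref{frostman}, $\lD(E)\ge s$ for all $\theta$.

Begin with one idle step. For $2^T\ge q$, \emph{round $T$} runs from generation $2^T$ to $2^{T+1}$. Assign to it the balls with radius in $(2^{-2^{T+2}},2^{-2^{T+1}}]$. Family $p$ has at most $n_p$ of these, with $n_p$ independent of $T$. Choose integers $c_p$ with $\sum_p2qn_p2^{-c_p}\le1$. For each such ball of family $p$, with centre $w$, perform a $(w,2^{T-c_p})$-step, provided that $T\ge T_p$. Here $T_p\ge\max\{p,c_p\}$ is so large that the steps are possible. These finitely many steps fit into the round, and we complete it with idle steps.

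Let $z\in Z$. For some $p$ and infinitely many $T$, round $T$ contains a $(w,l)$-step with $l=2^{T-c_p}$ and $|z-w|\le2^{-2^{T+1}}\le2^{-N'}$. By (2) and \eqref{modulus},
\[
M_{\alpha N'}(B_\alpha(E+z))\le CN^m2^{nN/q+nl}=CN^m2^{s\alpha(N'-l)}.
\]
Since $l/N'\ge2^{-c_p-1}$, we obtain $\lbd B_\alpha(E+z)\le s(1-2^{-c_p-1})<s$. Hence $z\in\underline Z(E)$. $\square$

\end{document}
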